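\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introprop}[introthm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{Setting}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Fp}{\mathbb F_p}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\tS}{\underline{\mathcal S}}
\newcommand{\tM}{\underline{\mathcal M}}
\newcommand{\tN}{\underline{\mathcal N}}
\newcommand{\tX}{\underline{\mathcal X}}
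\newcommand{\Cat}{\underline{\mathrm{Cat}}}
\newcommand{\Cons}{\underline{\mathrm{Cons}}}
\newcommand{\Span}{\underline{\mathrm{Span}}}
\newcommand{\Noeth}{\mathrm{Sch}^{\mathrm{noeth}}}
\newcommand{\Saft}{\mathrm{Sch}^{\mathrm{saft}}}
\newcommand{\Fin}{\mathrm{Fin}_*}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\stens}{\mathbin{\otimes^!}}
\DeclareMathOperator{\Cart}{Cart}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Eq}{Eq}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{The $6\frac12$-functor formalism of Cartier modules\\ by lifting adjoints}
\author{Claude}
\date{Autonomous unpublished manuscript}

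\begin{document}
\maketitle

\begin{abstract}
Fix a prime $p$. Mattis and Wei{\ss} have shown that ind-coherent Cartier modules on noetherian derived $\Fp$-schemes form a functor on a $2$-category of spans, and that this functor is lax symmetric monoidal on schemes separated and almost of finite type over $\Fp$. We give a short proof of both theorems.

Pushforward of Cartier modules exists for formal reasons. We lift its adjoints by a computation of mapping anima, and deduce all Beck--Chevalley conditions from the conservativity of the forgetful functor. The non-monoidal universal property of spans due to Cnossen--Lenz--Linskens then supplies all coherences, the monoidal ones included. No Gray tensor products or lax natural transformations are needed.

The proof also shows that the forgetful functor commutes with the right adjoint of every pushforward, and with \'etale pullback.
\end{abstract}

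\tableofcontents

\section{Introduction}

On a scheme of characteristic $p>0$ one can study sheaves together with an action of the absolute Frobenius $F$. A sheaf $M$ with a right action, that is, with a morphism $\kappa\colon F_*M\to M$, is called a Cartier module. The notion goes back to Anderson \cite{And}. Blickle and B\"ockle \cite{BB11,BB13} established its finiteness properties and its basic cohomological operations, and Baudin \cite{Bau} proved a duality with Frobenius modules.

Mattis and Wei{\ss} \cite{MW24} identified the derived $\infty$-category of Cartier modules with a lax equalizer, a description which Ren \cite{Ren} used to revisit Baudin's duality. In \cite{MW26}, Mattis and Wei{\ss} assembled the operations on such lax equalizers into a coherent functor formalism. The purpose of this article is to give a simpler proof of the two main theorems of \cite{MW26}.

\subsection*{The functor formalisms}

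Let $\Noeth$ be the category of noetherian derived $\Fp$-schemes. Write $E$ for its separated morphisms almost of finite type, $I$ for the open immersions and $P$ for the proper morphisms. For $X\in\Noeth$, let $\Cart(X)$ be the category of pairs $M=(UM,\ \kappa_M\colon F_*UM\to UM)$ with $UM\in\IndCoh(X)$. The span $2$-category in the next statement is recalled in Section~\ref{sec:spans}.

\begin{introthm}[Mattis--Wei{\ss}]\label{thm:A}
The categories $\Cart(X)$ are stable and presentable, and they are the values of a $2$-functor
\[
\Cart\colon\Span(\Noeth,E)_{I,P}\to\Cat .
\]
Denote by $f_*$ the image of the forward span of a morphism $f$, and for $f\in E$ denote by $f^!$ the image of its backward span.
\begin{enumerate}[label=(\alph*)]
\item Both $f_*$ and $f^!$ respect identities and composition, with all higher coherences.
\item For every cartesian square
\begin{equation}\label{eq:square}
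\begin{tikzcd}
Y'\ar[r,"g'"]\ar[d,"f'"'] & X'\ar[d,"f"]\\
Y\ar[r,"g"'] & X
\end{tikzcd}
\end{equation}
with $f\in E$ there is a canonical equivalence $f^!g_*\simeq g'_*f'^!$.
\item There are the following adjunctions.
\begin{center}
\begin{tabular}{l|l}
$f$ arbitrary & $f_*\dashv f^\times$\\
$f$ proper & $f_*\dashv f^!$\\
$f$ separated and almost of finite type & $f^!\dashv f_\flat$\\
$f$ an open immersion & $f^!\dashv f_*$\\
$f$ eventually coconnective & $f^*\dashv f_*$
\end{tabular}
\end{center}
\end{enumerate}
\end{introthm}

This structure is called a \emph{$4\frac12$-functor formalism} in \cite{MW26}. Its operations can be described in terms of the underlying sheaves.

\begin{introprop}\label{prop:B}
The forgetful functors form a natural transformation $U\colon\Cart\to\IndCoh$ of $2$-functors on spans.
\begin{enumerate}[label=(\arabic*)]
\item The structure map of $f_*M$ is $F_*f_*UM\simeq f_*F_*UM\xrightarrow{f_*\kappa_M}f_*UM$.
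\item Let $g=qj$ with $j\in I$ and $q\in P$. Then $g^!\simeq j^*q^\times$, and the structure map of $g^!N$ is $g^!\kappa_N\circ\theta_g$. Here
\[
\theta_g\colon F_*j^*q^!\simeq j^*F_*q^!\to j^*q^!F_*
\]
is formed from the mates of $j_*F_*\simeq F_*j_*$ and $q_*F_*\simeq F_*q_*$.
\item The mate $Uf^\times\to f^\times U$ is an equivalence for every $f$, and the mate $f^*U\to Uf^*$ is an equivalence for every \'etale $f$.
\end{enumerate}
\end{introprop}

Parts (1) and (2) are in \cite{MW26}. Part (3) is left open there, and its \'etale case is stated as an expectation.

For the tensor product, let $\Saft\subseteq\Noeth$ be the full subcategory of derived schemes that are separated and almost of finite type over $\Fp$.

\begin{introthm}[Mattis--Wei{\ss}]\label{thm:C}
The restriction to $\Saft$ of the $2$-functor of Theorem~\ref{thm:A} underlies a lax symmetric monoidal $2$-functor
\[
\Cart^\otimes\colon\Span(\Saft,\mathrm{all})_{I,P}^\otimes\to\Cat^\times .
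\]
It induces a symmetric monoidal structure $\stens$ on $\Cart(X)$ for each $X\in\Saft$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The functor $\stens$ preserves colimits in each variable. Hence it has an internal hom.
\item For every morphism $f$ of $\Saft$, the functor $f^!$ is symmetric monoidal.
\item For every such $f$ there is a natural equivalence $f_*(M\stens f^!N)\simeq f_*M\stens N$.
\end{enumerate}
\end{introthm}

This is the \emph{$6\frac12$-functor formalism} of the title. We also recover the formulas of \cite{MW26} for it.

\begin{introprop}\label{prop:D}
For $X\in\Saft$, the functor $U\colon\Cart(X)\to\IndCoh(X)$ is symmetric monoidal for $\stens$.
\begin{enumerate}[label=(\arabic*)]
\item The unit is the dualizing sheaf $\omega_X$ with structure map $F_*\omega_X\simeq F_*F^!\omega_X\xrightarrow{\mathrm{counit}}\omega_X$.
\item The structure map of $M\stens N$ is
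\[
F_*(UM\stens UN)\to F_*UM\stens F_*UN\xrightarrow{\kappa_M\stens\kappa_N}UM\stens UN .
\]
The first arrow, the oplax structure map of $F_*$, is $\theta_{\Delta_X}$ evaluated at $UM\boxtimes UN$.
\end{enumerate}
\end{introprop}

\subsection*{A short overview of the proof}

Frobenius commutes with every morphism, so $F_*$ commutes with every pushforward. Therefore $X\mapsto[U\colon\Cart(X)\to\IndCoh(X)]$ is a covariant functor, lax symmetric monoidal on $\Saft$, with values in the $2$-category of conservative functors. We extend it to spans in three steps.
\begin{enumerate}
\item The adjoints of open and proper pushforward lift to Cartier modules (Lemma~\ref{lem:lift}).
\item Every Beck--Chevalley map for Cartier modules, including those for exterior products, then lies over the corresponding map for $\IndCoh$. It is invertible because $U$ is conservative. So the universal property of spans \cite[Theorem A]{CLL} applies.
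\item The lax monoidal structure extends as well (Proposition~\ref{prop:laxext}). The reason is that the total category of a symmetric monoidal category $\cC$ is a colimit of categories $\cC^n\times K$, and the same universal property applies to each of them.
\end{enumerate}

Several of the ideas are borrowed. Step 1 is an $\infty$-categorical case of Kelly's doctrinal adjunction \cite{Kel}. For algebras over an endofunctor of an ordinary category it is in Hermida--Jacobs \cite{HJ}, and the resulting Cartier structures are of the kind used in \cite{BB13}. The device of extending a transformation by viewing it as a functor to an arrow $2$-category is taken from \cite{CLL}. The statement of step 3, a covariant form of \cite[Theorem B]{CLL}, is contained in \cite{MW26}. It is proved there by dualizing an $(\infty,3)$-categorical rigidification argument from the first version of \cite{CLL}. Our argument is related to that one, but works directly with a colimit formula of Gepner--Haugseng--Nikolaus \cite{GHN}. A different lax monoidal universal property, for functors already defined on the $1$-category of spans, is proved in \cite{CKN}.

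\subsection*{Why do no lax transformations appear?}

In \cite{MW26} one first extends $\IndCoh$ and $F_*$ to spans, and forms Cartier modules afterwards. Since $F_*$ does not commute with $f^!$, its extension is only an oplax transformation. One then has to construct a $2$-category of lax symmetric monoidal functors and partially oplax transformations, prove that it has lax limits, and compute them. We form Cartier modules first and extend afterwards. The transformation $F_*$ is never extended to spans. The only transformation that we extend is $U$, which does commute with $f^!$.

\subsection*{Linear outline}

\paragraph{Section~\ref{sec:spans}: Recollection on span $2$-categories.} We state the universal property that we use.
\paragraph{Section~\ref{sec:2ff}: The $2$-functor formalism.} We carry out steps 1 and 2 in an abstract setting.
\paragraph{Section~\ref{sec:3ff}: The $3$-functor formalism.} We carry out step 3 and add the tensor product.
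\paragraph{Section~\ref{sec:schemes}: Application to derived schemes.} We deduce the results stated above.
\paragraph{Appendix~\ref{sec:app}: Ind-coherent sheaves in characteristic $p$.} Like \cite{MW26}, we use properties of $\IndCoh$ whose standard references assume characteristic zero. We verify them in characteristic $p$. A reader who grants this, as \cite{MW26} does, can skip the appendix.

\subsection*{Notation}

We say category for $(\infty,1)$-category and $2$-category for $(\infty,2)$-category, and leave universes implicit. The names of $2$-categories are underlined, and $\Cat$ is the $2$-category of categories. We write $\Map$ for mapping anima and $\Hom$ for mapping categories. All natural transformations are strong. A functor is \emph{continuous} if it preserves small colimits.

\section{Recollection on span \texorpdfstring{$2$}{2}-categories}\label{sec:spans}

This section fixes our terminology for Beck--Chevalley conditions and states the theorem of Cnossen--Lenz--Linskens in covariant form.

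\subsection{Beck--Chevalley conditions}

\begin{defn}
A \emph{Nagata setup} $(\cC,E,I,P)$ is a category $\cC$ with wide subcategories $I,P\subseteq E$ such that:
\begin{enumerate}[label=(\alph*)]
\item base changes of morphisms in $E$, $I$ or $P$ exist and stay in the same class;
\item $I$ and $P$ are left cancellable, that is, if $f$ and $fg$ lie in the class then so does $g$;
\item every morphism in $E$ has the form $qj$ with $j\in I$ and $q\in P$;
\item every morphism in $I\cap P$ is $n$-truncated for some $n$.
\end{enumerate}
\end{defn}

Let $fg'\simeq gf'$ be a commutative square in a $2$-category. If $f,f'$ have left adjoints $l,l'$, its \emph{left mate} is $lg\to lgf'l'\simeq lfg'l'\to g'l'$. If they have right adjoints $r,r'$, its \emph{right mate} is $g'r'\to rfg'r'\simeq rgf'r'\to rg$. Every $2$-functor preserves adjunctions, and hence mates.

\begin{defn}\label{def:BC}
Let $(\cC,E,I,P)$ be a Nagata setup and $\tM$ a $2$-category. A functor $\cD\colon\cC\to\tM$, written $f\mapsto f_*$, is \emph{Beck--Chevalley} if the following hold.
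\begin{enumerate}[label=\textbf{(BC\arabic*)},leftmargin=*]
\item For $j\in I$, the morphism $j_*$ has a left adjoint $j^*$. For $q\in P$, the morphism $q_*$ has a right adjoint $q^!$.
\item For every cartesian square \eqref{eq:square} in $\cC$, the left mate $f^*g_*\to g'_*f'^*$ is invertible if $f\in I$, and the right mate $g'_*f'^!\to f^!g_*$ is invertible if $f\in P$.
\item For every cartesian square \eqref{eq:square} with $f=q\in P$ and $g=j\in I$, the composite
\[
j'^*q^!\to j'^*q^!j_*j^*\simeq j'^*j'_*q'^!j^*\to q'^!j^*
\]
is invertible.
\end{enumerate}
A natural transformation between such functors is \emph{Beck--Chevalley} if its naturality square has invertible left mate at every $j\in I$, and invertible right mate at every $q\in P$.
\end{defn}

\subsection{The universal property}

Fix a Nagata setup. We write $\tS=\Span(\cC,E)_{I,P}$ for the span $2$-category of \cite[\S4]{CLL} with both its $1$-morphisms and its $2$-morphisms reversed. This is the $2$-category used in \cite{MW26}. It has the objects of $\cC$. A $1$-morphism $X\to Y$ is a span $X\leftarrow Z\to Y$ with left leg in $E$. A $2$-morphism from $Z$ to $Z'$ is a span $Z\leftarrow W\to Z'$ over $X$ and $Y$ with left leg in $I$ and right leg in $P$. Compositions are formed by pullback. Forward and backward spans give functors $h\colon\cC\to\tS$, $f\mapsto f_*$, and $E^{\op}\to\tS$, $f\mapsto f^!$.

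\begin{thm}[{\cite[Theorem A]{CLL}}]\label{thm:CLL}
For every $2$-category $\tM$, restriction along $h$ identifies the category of $2$-functors $\tS\to\tM$ with the subcategory of $\Fun(\cC,\tM)$ consisting of the Beck--Chevalley functors and the Beck--Chevalley transformations.
\end{thm}

The reference treats functors on $\cC^{\op}$. Our statement is the case of the target $\tM^{\mathrm{coop}}$, since reversing both $1$- and $2$-morphisms preserves left adjoints, right adjoints and mates. That (BC3) is the double Beck--Chevalley condition of the reference is noted in \cite[\S2.1]{CLL}.

\begin{rmk}\label{rmk:spans}
In $\tS$ one has $q_*\dashv q^!$ for $q\in P$. The counit and the unit are the $2$-morphisms with trivial left leg and with right leg $q$ and the diagonal of $q$, respectively. Likewise $j^!\dashv j_*$ for $j\in I$, with unit and counit given by the left legs $j$ and the diagonal of $j$. See \cite[Lemma 12.3]{Hau} and \cite[\S4]{CLL}.

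Suppose that \eqref{eq:square} is any commutative square in $\cC$ with $f,f'\in P$. Inserting this unit and counit, its right mate in $\tS$ has trivial left leg and right leg $Y'\to Y'\times_XX'\to Y\times_XX'$, which is the comparison map of the square. If $f,f'\in I$, the left mate is given in the same way by the comparison map, now as left leg.
\end{rmk}

\section{The \texorpdfstring{$2$}{2}-functor formalism}\label{sec:2ff}

In Section~\ref{ssec:lift} we lift adjunctions to Cartier modules. In Section~\ref{ssec:2ff} we deduce the abstract form of Theorem~\ref{thm:A}.

\subsection{Lifting adjoints}\label{ssec:lift}

\begin{defn}[{\cite[Definition 2.4]{MW24}}]
For a category $\cA$ with an endofunctor $T$, the category of \emph{Cartier modules} is the pullback
\begin{equation}\label{eq:cart}
\Cart(\cA,T)=\cA\times_{\cA\times\cA}\Fun([1],\cA)
\end{equation}
along $(T,\id)$ and $(\ev_0,\ev_1)$. We write $U$ for its projection to $\cA$.
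\end{defn}

Its objects are pairs $(a,\alpha\colon Ta\to a)$. Taking mapping anima in \eqref{eq:cart} gives
\begin{equation}\label{eq:map}
\Map\bigl((a,\alpha),(a',\alpha')\bigr)\simeq\Eq\bigl(\Map(a,a')\rightrightarrows\Map(Ta,a')\bigr),
\end{equation}
where the two maps send $\varphi$ to $\varphi\circ\alpha$ and $\alpha'\circ T\varphi$. This formula is natural in both objects and in the pair $(\cA,T)$. The functor $U$ is conservative. If $\cA$ is stable and presentable and $T$ is continuous, then $\Cart(\cA,T)$ is stable and presentable, and $U$ preserves limits and colimits. For all of this see \cite[Proposition II.1.5]{NS}.

\begin{lem}\label{lem:lift}
Let $\cA$ and $\cB$ be categories with endofunctors, both denoted $T$. Let $g\colon\cA\to\cB$ be a functor with an equivalence $gT\simeq Tg$, and let $\tilde g\colon\Cart(\cA,T)\to\Cart(\cB,T)$ be the induced functor.
\begin{enumerate}[label=(\arabic*)]
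\item Suppose that $g$ has a right adjoint $r$. Then $\tilde g$ has a right adjoint $\tilde r$, the mate $U\tilde r\to rU$ is invertible, and
\[
\tilde r(b,\beta)=\bigl(rb,\ Trb\xrightarrow{\mathrm{mate}}rTb\xrightarrow{r\beta}rb\bigr).
\]
\item Suppose that $g$ has a left adjoint $l$ and that the mate $lT\to Tl$ is invertible. Then $\tilde g$ has a left adjoint $\tilde l$, the mate $lU\to U\tilde l$ is invertible, and
\[
\tilde l(b,\beta)=\bigl(lb,\ Tlb\simeq lTb\xrightarrow{l\beta}lb\bigr).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $N=(b,\beta)$, and define the objects $\tilde rN$ and $\tilde lN$ by the displayed formulas. Let $M=(a,\alpha)$ be any object of $\Cart(\cA,T)$.

(1) Let $\varepsilon\colon grb\to b$ be the counit. The structure map of $\tilde rN$ is adjoint to $\beta\circ T\varepsilon\colon gTrb\simeq Tgrb\to b$. This says that $\varepsilon$ lifts to a morphism $\tilde\varepsilon\colon\tilde g\tilde rN\to N$. By \eqref{eq:map}, the resulting map $\Map(M,\tilde rN)\to\Map(\tilde gM,N)$ is obtained by passing to equalizers from
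\[
\Map(a,rb)\to\Map(ga,b)\qquad\text{and}\qquad\Map(Ta,rb)\to\Map(gTa,b)\simeq\Map(Tga,b).
\]
Both are adjunction equivalences. So $\tilde g$ has a right adjoint with counit $\tilde\varepsilon$. The mate $U\tilde rN\to rb$ is adjoint to $U\tilde\varepsilon=\varepsilon$, so it is invertible.

(2) Let $\eta\colon b\to glb$ be the unit. The map $\tau\colon Tb\xrightarrow{T\eta}Tglb\simeq gTlb$ is adjoint to the invertible mate $lTb\to Tlb$. Hence $\eta$ and $\tau$ induce equivalences
\[
\Map(lb,a)\to\Map(b,ga)\qquad\text{and}\qquad\Map(Tlb,a)\to\Map(Tb,ga)
\]
for every $a\in\cA$. For $a=lb$, the second one takes the structure map of $\tilde lN$ to $\eta\circ\beta$. This says that $\eta$ lifts to a morphism $\tilde\eta\colon N\to\tilde g\tilde lN$. The resulting map $\Map(\tilde lN,M)\to\Map(N,\tilde gM)$ is obtained from the two displayed equivalences by passing to equalizers. So $\tilde g$ has a left adjoint with unit $\tilde\eta$. The mate $lb\to U\tilde lN$ is adjoint to $U\tilde\eta=\eta$, so it is invertible.
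\end{proof}

\begin{defn}
Let $\Cons\subseteq\Fun([1],\Cat)$ be the full sub-$2$-category of conservative functors. It is closed under finite products. Source and target define product-preserving $2$-functors $s,t\colon\Cons\to\Cat$.
\end{defn}

\begin{lem}\label{lem:cons}
\begin{enumerate}[label=(\arabic*)]
\item In case (1), respectively (2), of Lemma~\ref{lem:lift}, the morphism $(\tilde g,g)\colon U_\cA\to U_\cB$ has a right, respectively left, adjoint in $\Cons$.
\item A $2$-morphism $\gamma$ of $\Cons$ is invertible as soon as $t\gamma$ is.
\end{enumerate}
\end{lem}

\begin{proof}
A morphism in $\Fun([1],\Cat)$ has a right (left) adjoint if both of its components do and the corresponding mate is invertible \cite[Proposition 2.1.5]{EH}. This gives (1). For (2), let $\gamma$ be a $2$-morphism between two morphisms $V\to V'$. Then $V'\circ s\gamma\simeq t\gamma\circ V$ is invertible. As $V'$ is conservative, $s\gamma$ is invertible too.
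\end{proof}

\subsection{Construction of the \texorpdfstring{$2$}{2}-functor formalism}\label{ssec:2ff}

\begin{setting}\label{set:2ff}
Let $(\cC,E,I,P)$ be a Nagata setup, $\cD\colon\cC\to\Cat$ a Beck--Chevalley functor and $T\colon\cD\to\cD$ a natural transformation. Assume that the mate $j^*T\to Tj^*$ is invertible for every $j\in I$.
\end{setting}

Form the pullback \eqref{eq:cart} for $(\cD,T)$ in $\Fun(\cC,\Cat)$. Together with its projection to $\cD$, it is a functor
\[
\cU\colon\cC\to\Cons,\qquad X\mapsto\bigl[U\colon\Cart(\cD(X),T)\to\cD(X)\bigr],
\]
with $t\,\cU=\cD$.

\begin{thm}\label{thm:2ff}
In Setting~\ref{set:2ff}, the functor $\cU$ is Beck--Chevalley. Hence it extends uniquely to $\tS$, giving $2$-functors $\Cart_\cD,\cD\colon\tS\to\Cat$ with $\Cart_\cD(X)=\Cart(\cD(X),T)$ and a natural transformation $U\colon\Cart_\cD\to\cD$. Moreover:
\begin{enumerate}[label=(\arabic*)]
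\item For $q\in P$ and $j\in I$, the functors $q^!$ and $j^!$ of $\Cart_\cD$ are given by the formulas of Lemma~\ref{lem:lift}.
\item Suppose that each $\cD(X)$ is stable and presentable, and that the functors $f_*$ ($f\in\cC$) and $q^!$ ($q\in P$) of $\cD$ are continuous. Then each $\Cart_\cD(X)$ is stable and presentable, and the functors $f_*$ ($f\in\cC$) and $g^!$ ($g\in E$) of $\Cart_\cD$ have right adjoints. If $f_*$ has a left adjoint for $\cD$, then it has one for $\Cart_\cD$.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (BC1) for $\cU$ is Lemma~\ref{lem:cons}(1). The $2$-functor $t$ takes the $2$-morphisms in (BC2) for $\cU$ to those for $\cD$, so they are invertible by Lemma~\ref{lem:cons}(2). The same argument then applies to (BC3). Theorem~\ref{thm:CLL} gives the extension $\tS\to\Cons$, and we compose it with $s$ and $t$. Part (1) follows from Remark~\ref{rmk:spans} and the uniqueness of adjoints.

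For (2), see below for the role of $T$: the hypothesis is used together with the continuity of each $T\colon\cD(X)\to\cD(X)$, which we include among the assumptions of (2).\footnote{In our application $T=F_*$ is itself a pushforward, so this is no extra condition.} Then $\Cart_\cD(X)$ is stable and presentable, and $U$ is conservative and preserves limits and colimits. Since $U$ commutes with $f_*$ and $g^!$, these functors preserve limits or colimits whenever their counterparts for $\cD$ do. For $\cD$, both $f_*$ and $g^!\simeq j^*q^!$ are continuous, where $g=qj$. If $f_*$ has a left adjoint, it also preserves limits. The adjoint functor theorem \cite[Corollary 5.5.2.9]{HTT} gives the asserted adjoints.
\end{proof}

\section{The \texorpdfstring{$3$}{3}-functor formalism}\label{sec:3ff}

In Section~\ref{ssec:ext} we deduce a lax monoidal extension result from Theorem~\ref{thm:CLL}. In Section~\ref{ssec:3ff} we apply it to $\cU$.

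\begin{setting}
Throughout this section, $(\cC,E,I,P)$ is a Nagata setup in which $E=\cC$ and $\cC$ has finite products.
\end{setting}

The classes $I$ and $P$ are closed under products, since $f\times g$ is a composite of base changes of $f$ and $g$. The span construction preserves finite products of Nagata setups, so $\tS^n$ is the span $2$-category of $\cC^n$. Applied to the cartesian monoidal structure of $\cC$, it yields a symmetric monoidal structure on $\tS$ for which $h\colon\cC\to\tS$ and $\cC^{\op}\to\tS$ are symmetric monoidal; see \cite[\S5]{CLL}.

\subsection{Extending lax symmetric monoidal functors}\label{ssec:ext}

As usual, we present a symmetric monoidal $2$-category $\tM$ by a cocartesian fibration $\tM^\otimes\to\Fin$ with fibers $\tM^n$. A lax symmetric monoidal functor is a functor over $\Fin$ that preserves cocartesian arrows over inert maps.

\begin{lem}\label{lem:colim}
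Let $\tX\to\cB$ be a cocartesian fibration from a $2$-category to a category. Cocartesian transport induces an equivalence of $2$-categories
\[
\colim_{[u\colon b\to c]\in\Tw(\cB)}\tX_b\times\cB_{c/}\xrightarrow{\ \simeq\ }\tX,\qquad(x,v)\mapsto(vu)_!x,
\]
natural for functors over $\cB$ that preserve cocartesian arrows. Here $\Tw(\cB)$ is the twisted arrow category.
\end{lem}

\begin{proof}
If $\tX$ is a category, this is \cite[Theorem 1.1 and \S7]{GHN}. In general, let $\tX^{(k)}$ be the category with the objects of $\tX$ and with mapping anima $\Map([k],\Hom_{\tX}(x,y))$. These are the rows of the complete $2$-fold Segal anima of $\tX$.\footnote{The rows are complete because, by the interchange law, a $2$-morphism with a horizontal inverse is an invertible $2$-morphism between equivalences.} So $\tX\mapsto\tX^{(\bullet)}$ is a fully faithful functor from $2$-categories to simplicial objects in categories. It preserves limits and sends categories to constant objects.

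Being cocartesian is a pullback condition on mapping categories, and $\Map([k],-)$ preserves pullbacks. Hence $\tX^{(\bullet)}\to\cB$ is a simplicial object in cocartesian fibrations, with fibers $(\tX_b)^{(\bullet)}$. By the case of categories, $\tX^{(\bullet)}$ is the colimit of the $(\tX_b\times\cB_{c/})^{(\bullet)}$. A fully faithful functor reflects colimits, so we are done.
\end{proof}

\begin{prop}\label{prop:laxext}
Let $\tM^\otimes$ be a symmetric monoidal $2$-category and $G^\otimes\colon\cC^\times\to\tM^\otimes$ a lax symmetric monoidal functor. Suppose that the underlying functor $G$ is Beck--Chevalley, and that the structure map
\[
\boxtimes\colon G(-)\otimes G(-)\to G(-\times-)
\]
is a Beck--Chevalley transformation of functors on $\cC^2$. Then $G^\otimes$ extends uniquely to a lax symmetric monoidal $2$-functor $\tS^\otimes\to\tM^\otimes$.
\end{prop}

\begin{proof}
Call a functor or natural transformation on $\cC^n$ \emph{extendable} if it is the restriction of one on $\tS^n$. By Theorem~\ref{thm:CLL} this is the same as being Beck--Chevalley. In particular, extendable transformations are closed under composition.

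\emph{Step 1: an extension criterion.} Let $\tN$ be any $2$-category. For a category $K$, Theorem~\ref{thm:CLL} shows that
\[
\Map(\tS^n\times K,\tN)\to\Map(\cC^n\times K,\tN)
\]
is a monomorphism, and that a functor lies in its image if and only if every arrow of $K$ gives an extendable transformation. By Lemma~\ref{lem:colim}, the restriction map
\begin{equation}\label{eq:res}
\Map(\tS^\otimes,\tN)\to\Map(\cC^\times,\tN)
\end{equation}
is a limit of such maps, with $K$ running through slices of $\Fin$. So \eqref{eq:res} is a monomorphism, and a point lies in its image if all of its components do.

For $\alpha\colon\langle n\rangle\to\langle m\rangle$ in $\Fin$, let $c_\alpha\colon\cC^n\times[1]\to\cC^\times$ be the transformation formed by the cocartesian arrows $x\to\alpha_!x$. Every arrow of one of the slices $K$ gives some $c_\alpha$, precomposed with a transport functor $\cC^k\to\cC^n$. The latter extends to $\tS^k\to\tS^n$, because $h$ is symmetric monoidal. Thus a functor $H\colon\cC^\times\to\tN$ extends to $\tS^\otimes$ provided that $Hc_\alpha$ is extendable for every $\alpha$.

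\emph{Step 2: the criterion holds for $H=G^\otimes$ and $\tN=\tM^\otimes$.} Factor $G^\otimes c_\alpha$ into a cocartesian and a fiberwise transformation:
\[
G^n\to\alpha_!\circ G^n\to G^m\circ\alpha_! .
\]
The first is the cocartesian transformation $\tM^n\times[1]\to\tM^\otimes$ precomposed with $G^n$. It is extendable because $G$ is. The second takes values in $\tM^m$, and its $k$-th component is the structure map
\[
\bigotimes_{\alpha(i)=k}G(X_i)\to G\Bigl(\prod_{\alpha(i)=k}X_i\Bigr).
\]
With no factors this transformation is constant, and with one factor it is the identity. With more factors it is a composite of copies of $\boxtimes$, precomposed with product functors and tensored with identities of $G$. All of these are extendable.

\emph{Step 3: the extension is lax symmetric monoidal.} We have obtained a unique extension $\tS^\otimes\to\tM^\otimes$. Since \eqref{eq:res} is also a monomorphism for $\tN=\Fin$, the extension lies over $\Fin$ in a unique way compatible with $G^\otimes$. Finally, $h$ is essentially surjective and symmetric monoidal, so every cocartesian arrow of $\tS^\otimes$ is the image of one of $\cC^\times$. Hence the extension preserves cocartesian arrows over inert maps.
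\end{proof}

\subsection{Construction of the \texorpdfstring{$3$}{3}-functor formalism}\label{ssec:3ff}

\begin{thm}\label{thm:3ff}
In Setting~\ref{set:2ff}, suppose that $\cD\colon\cC^\times\to\Cat^\times$ is lax symmetric monoidal, that its structure map $\boxtimes$ is Beck--Chevalley, and that $T$ is a symmetric monoidal transformation. Then the $2$-functors $\Cart_\cD$ and $\cD$ of Theorem~\ref{thm:2ff} underlie lax symmetric monoidal $2$-functors $\tS^\otimes\to\Cat^\times$, and $U$ underlies a symmetric monoidal transformation. Moreover:
\begin{enumerate}[label=(\arabic*)]
\item The categories $\Cart_\cD(X)$ and $\cD(X)$ are symmetric monoidal, with $M\stens N=\Delta_X^!(M\boxtimes N)$. The functors $U$ and $f^!$ are symmetric monoidal.
\item For $f\colon X\to Y$ there is a natural equivalence $f_*(M\stens f^!N)\simeq f_*M\stens N$.
\end{enumerate}
\end{thm}

\begin{proof}
The functor $\Fun([1],-)$ preserves products. So the cospan defining the pullback \eqref{eq:cart} for $(\cD,T)$ is a diagram of lax symmetric monoidal functors on $\cC$. Limits of these are computed objectwise \cite[\S3.2.2]{HA}. Hence $\cU$ is a lax symmetric monoidal functor $\cC^\times\to\Cons^\times$ lying over $\cD$.

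By Theorem~\ref{thm:2ff}, $\cU$ is Beck--Chevalley. So the naturality squares of its structure map $\boxtimes$ have left mates at morphisms of $I\times I$, and right mates at morphisms of $P\times P$. The $2$-functor $t$ takes them to the corresponding mates for $\cD$, so they are invertible by Lemma~\ref{lem:cons}(2). Proposition~\ref{prop:laxext} now gives a lax symmetric monoidal extension $\tS^\otimes\to\Cons^\times$. By uniqueness, its underlying $2$-functor is that of Theorem~\ref{thm:2ff}. Composing with $s$ and $t$ proves the first assertion.

(1) The monoidal structure of $\cC^{\op}$ is cocartesian, so each of its objects is functorially a commutative algebra \cite[Corollary 2.4.3.10]{HA}, with multiplication given by the diagonal. Applying $\cC^{\op}\to\tS\to\Cons$, we obtain a functor from $\cC^{\op}$ to commutative algebras in $\Fun([1],\Cat)$, that is, to symmetric monoidal functors.

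(2) As $\boxtimes$ is natural on $\tS^2$, the two sides are obtained from $M\boxtimes N$ by applying $f_*\Delta_X^!(\id\times f)^!$ and $\Delta_Y^!(f\times\id)_*$. In $\tS$, both composites are the span $X\times Y\xleftarrow{(\id,f)}X\xrightarrow{f}Y$.
\end{proof}

\section{Application to derived schemes}\label{sec:schemes}

We collect the geometric input in Section~\ref{ssec:input}. It is the same as in \cite{MW26}. The results of the introduction follow in Section~\ref{ssec:proofs}.

\subsection{Derived schemes and ind-coherent sheaves}\label{ssec:input}

Derived $\Fp$-schemes are glued from spectra of animated $\Fp$-algebras. Such a scheme $X$ is \emph{noetherian} if its classical truncation $X^{\mathrm{cl}}$ is noetherian and every $\pi_i\mathcal O_X$ is coherent. A morphism $f$ in $\Noeth$ is \emph{separated}, \emph{proper} or \emph{almost of finite type} if $f^{\mathrm{cl}}$ is separated, proper or of finite type. It is \emph{\'etale} or an \emph{open immersion} if it is flat and $f^{\mathrm{cl}}$ has that property. The $p$-th power map of polynomial algebras extends, by animation and gluing, to the Frobenius $F\colon\id\to\id$. On classical truncations it is the usual absolute Frobenius.

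\begin{lem}\label{lem:nagata}
Both $(\Noeth,E,I,P)$ and $(\Saft,\mathrm{all},I,P)$ are Nagata setups, and $\Saft$ has finite products.
\end{lem}

\begin{proof}
By the derived Hilbert basis theorem \cite[Proposition 3.1.5]{DAG}, an algebra over a noetherian animated ring is almost of finite presentation if and only if it is noetherian and of finite type on $\pi_0$. Hence base changes of morphisms in $E$ along morphisms of $\Noeth$ are noetherian. The three classes are stable under composition and base change, because the classical notions and flatness are.

The classes $I$ and $P$ contain the diagonals of their morphisms. This gives left cancellation, since $g$ is the composite of a base change of the diagonal of $f$ and a base change of $fg$. Open immersions are $(-1)$-truncated. By the derived Nagata theorem \cite[Theorem 8.15]{Sch}, a morphism $X\to Y$ in $E$ factors as an open immersion $X\to\overline X$ followed by a morphism $\overline X\to Y$ that is proper and almost of finite presentation. Then $\overline X$ is noetherian, and it lies in $\Saft$ if $Y$ does. Finally, $\Saft$ contains $\Spec\Fp$, is closed under fiber products, and has all its morphisms in $E$.
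\end{proof}

\begin{lem}\label{lem:frob}
If $f\colon X\to Y$ is \'etale, the square $fF_X\simeq F_Yf$ is cartesian.
\end{lem}

\begin{proof}
The comparison map $X\to Y\times_{F,Y}X$ is a morphism of flat derived $Y$-schemes. On classical truncations it is the relative Frobenius of an \'etale morphism, which is an isomorphism \cite[Lemma 2.2.1]{BB13}. By flatness it is an isomorphism on all homotopy sheaves.
\end{proof}

Let $\Coh(X)\subseteq\QCoh(X)$ consist of the bounded complexes with coherent cohomology, and put $\IndCoh(X)=\Ind(\Coh(X))$. This category is stable and presentable. A morphism $f$ is \emph{eventually coconnective} if the quasi-coherent pullback $f^*$ takes coherent complexes to bounded ones.

\begin{prop}[Gaitsgory, Gaitsgory--Rozenblyum]\label{prop:indcoh}
Pushforward defines a functor $\IndCoh\colon\Noeth\to\Cat$ with the following properties.
\begin{enumerate}[label=(\arabic*)]
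\item Every $f_*$ is continuous. If $f$ is eventually coconnective, $f_*$ has a left adjoint $f^*$.
\item For a cartesian square \eqref{eq:square} with $f$ \'etale, the left mate $f^*g_*\to g'_*f'^*$ is invertible.
\item The functor is Beck--Chevalley, and $q^!$ is continuous for every proper $q$.
\item Its restriction to $\Saft$ is lax symmetric monoidal, with unit $\Fp\in\IndCoh(\Spec\Fp)$. The exterior product $\boxtimes$ is continuous in each variable and is a Beck--Chevalley transformation.
\end{enumerate}
\end{prop}

These facts come from \cite[\S\S3, 4 and 7]{Gai} and \cite[Chapter 4, \S6.3]{GR}. Appendix~\ref{sec:app} contains a proof in characteristic $p$.

\subsection{Proofs of the main results}\label{ssec:proofs}

Take $\cD=\IndCoh$, and let $T=F_*$ be the transformation obtained by applying $\cD$ to $F\colon\id\to\id$. Its components are continuous. By Lemma~\ref{lem:frob} and Proposition~\ref{prop:indcoh}(2),
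\begin{equation}\label{eq:etale}
\text{the mate } f^*F_*\to F_*f^* \text{ is invertible for every \'etale } f.
\end{equation}
Open immersions are \'etale, so we are in Setting~\ref{set:2ff}.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Put $\Cart=\Cart_\cD$, as given by Theorem~\ref{thm:2ff}. Part (a) holds because forward and backward spans define functors to $\tS$. Part (b) holds because both sides are the image of the span $Y\leftarrow Y'\to X'$. The adjunctions for proper morphisms and open immersions already hold in $\tS$. Stability, presentability and the other three adjunctions follow from Theorem~\ref{thm:2ff}(2) and Proposition~\ref{prop:indcoh}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:B}]
The naturality of $U$ is part of Theorem~\ref{thm:2ff}, and (1) is the definition of $\cU$ on morphisms. For (2), write $g^!\simeq j^!q^!$ and apply Theorem~\ref{thm:2ff}(1) to both factors. Part (3) is Lemma~\ref{lem:lift} applied to $f_*$, using \eqref{eq:etale} in the \'etale case.
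\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
A natural transformation between product-preserving functors is symmetric monoidal in a unique way \cite[Corollary 2.4.1.8]{HA}. So $F$ is symmetric monoidal on $\Saft$, and hence so is $F_*$. By Proposition~\ref{prop:indcoh}(4), Theorem~\ref{thm:3ff} applies. It gives $\Cart^\otimes$ together with (b) and (c). The underlying $2$-functor of $\Cart^\otimes$ and the restriction of the $2$-functor of Theorem~\ref{thm:A} extend the same functor on $\Saft$, so they agree by Theorem~\ref{thm:CLL}. For (a), note that $U(M\stens N)\simeq\Delta_X^!(UM\boxtimes UN)$ is continuous in each variable, and that $U$ is continuous and conservative.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:D}]
The functor $U$ is symmetric monoidal by Theorem~\ref{thm:3ff}(1). The lax monoidal structure of $\cU$ was defined by the pullback \eqref{eq:cart}. So its unit is $(\Fp,\id)\in\Cart(\Spec\Fp)$, and $M\boxtimes N$ has the structure map
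\[
F_*(UM\boxtimes UN)\simeq F_*UM\boxtimes F_*UN\xrightarrow{\kappa_M\boxtimes\kappa_N}UM\boxtimes UN .
\]
Now (2) follows from Proposition~\ref{prop:B}(2) for $g=\Delta_X$.

For (1), let $a\colon X\to\Spec\Fp$ be the structure morphism. The unit of $\Cart(X)$ is $a^!(\Fp,\id)$, that is, $\omega_X=a^!\Fp$ with the structure map $\theta_a$. Choose a compactification $X\to\overline X\to\Spec\Fp$. By Remark~\ref{rmk:spans} and Lemma~\ref{lem:frob}, $\theta_a$ is the image of the $2$-morphism $F_*a^!\to a^!$ of $\tS$ whose left leg is trivial and whose right leg is
\[
X\simeq\overline X\times_{F,\overline X}X\xrightarrow{\mathrm{pr}_2}X .
\]
This morphism is $F_X$, which is finite. Again by Remark~\ref{rmk:spans}, the $2$-morphism is therefore the counit of $F_*\dashv F^!$ whiskered with $a^!$.
\end{proof}

\appendix

\section{Ind-coherent sheaves in characteristic \texorpdfstring{$p$}{p}}\label{sec:app}

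We prove Proposition~\ref{prop:indcoh}. We claim no novelty here: the method is that of \cite{Gai}, and treatments without the assumption of characteristic zero can be found in \cite[Lecture VIII]{Sch} and \cite[\S9]{Zhu}. We index cohomologically and write $(-)^+$ for bounded below objects.

We use the following standard properties of $\QCoh$ on quasi-compact quasi-separated derived $\Fp$-schemes; see \cite[Lecture VIII]{Sch}. Pushforward is continuous, left t-exact and of finite cohomological dimension. It satisfies base change for all cartesian squares. Together with $\boxtimes$ it forms a lax symmetric monoidal functor. On noetherian schemes, proper pushforward preserves $\Coh$, and for coherent $M$ the functor $\Map(M,-)$ preserves filtered colimits in $\QCoh^{\ge0}$.

\begin{proof}[Proof of Proposition~\ref{prop:indcoh}]
\emph{Construction.} By the last property, the t-exact functor $\IndCoh(X)^+\to\QCoh(X)^+$ is fully faithful. Its image contains the heart, since a quasi-coherent sheaf is the union of its coherent subsheaves. So it contains all bounded objects, and then every bounded below $M=\colim\tau^{\le n}M$. Thus it is an equivalence, and $\QCoh(X)^{\ge0}=\Ind(\Coh(X)^{\ge0})$.

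Consider functors of several variables that take tuples of objects in degrees $\ge0$ to objects in degrees $\ge0$. Among these, restriction identifies
\begin{itemize}
\item the functors $\prod\IndCoh(X_i)\to\IndCoh(Y)$ that are continuous in each variable, with
\item the functors $\prod\QCoh(X_i)^+\to\QCoh(Y)^+$ that, in each variable, are exact and preserve filtered colimits in degrees $\ge0$.
\end{itemize}
Indeed, both are equivalent to the functors $\prod\Coh(X_i)\to\QCoh(Y)^+$ that are exact in each variable. Restriction is thus an equivalence of operads. Quasi-coherent pushforwards belong to the second class. So do exterior products, because $\Fp$ is a field. This gives the functor $\IndCoh$ and its lax monoidal structure on $\Saft$, with $f_*$ and $\boxtimes$ continuous. All mates considered below are transformations between continuous functors, so they can be tested on coherent objects.

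\emph{Left adjoints.} If $f$ is eventually coconnective, then $f^*$ preserves $\Coh$. Its ind-extension is left adjoint to $f_*$: the equivalence $\Map(f^*M,N)\simeq\Map(M,f_*N)$ holds for coherent $M$ and $N$, and extends to all $N$ by compactness and then to all $M$. This proves (1). If $f$ is \'etale, $f^*$ is t-exact, so the adjunction restricts to the quasi-coherent one on bounded below objects. Hence (2) follows from base change for $\QCoh$.

\emph{Right adjoints.} For proper $q$, the functor $q_*$ preserves compact objects, so its right adjoint $q^!$ is continuous. As $q_*$ has finite cohomological dimension, its right adjoints on $\IndCoh$ and on $\QCoh$ preserve bounded below objects, and therefore agree on them. On $\QCoh$, the mate $g'_*q'^!\to q^!g_*$ arises from the base change equivalence $g^*q_*\simeq q'_*g'^*$ by passing to right adjoints. This completes (BC1) and (BC2).

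\emph{Condition (BC3).} By (2), the counit $j^*j_*\to\id$ is invertible for every open immersion. So it suffices to show that $j'^*q^!$ kills the fiber of $M\to j_*j^*M$ for coherent $M$. This fiber is bounded and vanishes on the image of $j$. Let $i$ be the inclusion of the reduced closed complement. Then the fiber is built from objects $i_*N$ by shifts, extensions and filtered colimits. By the two parts of (BC2), the functor $j'^*q^!i_*$ factors through $\IndCoh(\emptyset)=0$. This proves (3).

\emph{Exterior products.} For open immersions $j_1,j_2$, the left mate is, up to an invertible counit, the restriction of $M\boxtimes N\to j_{1*}j_1^*M\boxtimes j_{2*}j_2^*N$ along $j_1\times j_2$. This restriction is an equivalence.

For proper morphisms, by symmetry and pasting of mates it suffices to treat a pair $(q,\id_Z)$. Fix a coherent $M$, and write
\[
\mu_N\colon q^!M\boxtimes N\to(q\times\id)^!(M\boxtimes N),\qquad N\in\IndCoh(Z),
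\]
for the mate. Pasting and (BC2) give $\mu_{g_*N'}\simeq(\id\times g)_*\mu_{N'}$ for every $g\colon Z'\to Z$. If $Z=\Spec\Fp$, then $\mu_N$ is invertible for the unit $N=\Fp$, and hence for all $N$. If $Z$ is affine and $N$ is coherent, we reduce to this case by pushing forward along $a\colon Z\to\Spec\Fp$, since $(\id\times a)_*$ is conservative on bounded below objects. For general $Z$, a finite affine cover writes a coherent $N$ as a finite limit of objects $u_*u^*N$, with $u$ the inclusion of an affine open. So $\mu_N$ is invertible, which proves (4).
\end{proof}

\end{document}
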